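\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Closed Reeb Orbits Forced by the Contact Volume:\\ a Sharp Effective Criterion on the Three-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Reeb flow on the three-sphere with exactly two closed orbits, of periods $T_1$ and $T_2$, has contact volume $T_1T_2$. We determine how soon a third orbit must appear when this identity fails, for two orbits that bound an annulus-like global surface of section. By sliding trajectories along an auxiliary vector field, we obtain closed orbits with prescribed linking numbers, and an explicit bound for the first of them which is sharp. On a strictly convex energy surface of volume $\vol<T_1T_2$ the bound is universal: some third orbit links the first two at most $(T_1+T_2)^2/(T_1T_2-\vol)$ times in total. The same estimate gives a systolic inequality for a class of dynamically convex contact forms.
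\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 37J46, 37J55, 53D10, 37E45

\bigskip
\noindent{\bf Key Words:} Reeb flow, closed orbits, contact volume, Hopf link, rotation number, systolic ratio

\tableofcontents

\section{Introduction and main results}

On the boundary of an irrational ellipsoid in $\R^4$ there are exactly two closed characteristics, and they form a Hopf link. Hofer, Wysocki and Zehnder \cite{HWZ98} proved that every strictly convex energy surface in $\R^4$ carries a Hopf link of closed orbits, and that one further closed orbit forces infinitely many. Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL26} extended the two-or-infinity alternative to all contact forms $\lambda$ on $S^3$. In \cite{CHHL23} they showed that if there are exactly two simple closed orbits, then their periods $T_i$, their Seifert rotation numbers $\hat\rho_i$ and the contact volume $\vol=\int_{S^3}\lambda\wedge d\lambda$ satisfy
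\begin{equation}\label{eq:CHHL}
\hat\rho_1=T_1/T_2,\qquad \hat\rho_2=T_2/T_1,\qquad \vol=T_1T_2 .
\end{equation}
For disk maps the last identity goes back to Hutchings \cite{Hut16}. Bechara Senior, Hryniewicz and Salom\~ao \cite{BHS21} placed it in a general relation between action and linking, and Le Calvez \cite{LeC23} found a finite-dimensional proof for pseudo-rotations. The failure of \eqref{eq:CHHL} has become a practical test for infinitely many periodic orbits, see for instance \cite{HOQ26}.

It is natural to ask where the new orbits are. When one of the first two identities fails, the flow has different rotation numbers around the link, and theorems of Poincar\'e--Birkhoff type give orbits with explicit linking numbers, see Franks \cite{Fra88} and Hryniewicz, Momin and Salom\~ao \cite{HMS15}. The volume identity is different. It can fail although all trajectories turn around the link at exactly the same rate. In fact, the plugs of Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS18a,ABHS18b} change the volume by a fixed factor while keeping all other closed orbits arbitrarily highly linked with the first two. Hence, for general Reeb flows, no bound for the third orbit can depend on $T_1$, $T_2$ and $\vol$ alone. To our knowledge, no such bound was known for convex energy surfaces either.

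In this paper we give a sharp effective form of the volume identity. The only additional datum is a one-sided bound for the rotation of the linearized flow.

Let $\lambda$ be a contact form on $S^3$ with Reeb vector field $R$ and $\xi=\ker\lambda$. By a \emph{Hopf link} we mean a pair $L=\gamma_1\cup\gamma_2$ of simple closed orbits, each of self-linking number $-1$, which is isotopic to the positive Hopf link. We call $L$ \emph{nondegenerate} if all iterates of $\gamma_1$ and $\gamma_2$ are nondegenerate. Blowing up $L$ gives a flow on $M\cong \mathbb T^2\times[0,1]$. Let $\cP$ be its set of invariant probability measures. For $\mu\in\cP$, let $y_i(\mu)$ be the mean rate of linking with $\gamma_i$, put $y=y_1+y_2$, and let $\rho(\mu)$ be the mean rate of rotation of the linearized flow in a global frame of $\xi$, counted in full turns. Precise definitions are given in Section \ref{sec:blow}.

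We call $L$ \emph{spanning} if $y(\mu)>0$ for all $\mu\in\cP$. This means that $L$ bounds an annulus which lifts to a global cross-section of the flow on $M$. By \cite[Theorem 1.3]{HS26}, every Hopf link of a dynamically convex contact form is spanning. For any spanning Hopf link there are, by compactness, integers $m_-\le 0$ and $m_+\ge2$ such that
\begin{equation}\label{eq:m}
m_-\,y(\mu)<\rho(\mu)<m_+\,y(\mu)\qquad\text{for all }\mu\in\cP .
\end{equation}

\begin{thm}\label{thm:main}
Let $L=\gamma_1\cup\gamma_2$ be a nondegenerate spanning Hopf link with periods $T_1,T_2$, and let the integers $m_\pm$ satisfy \eqref{eq:m}. Assume that $\Delta:=\vol-T_1T_2\neq0$. Put $K=1-m_-$ if $\Delta<0$, and $K=m_+-1$ if $\Delta>0$. Then for all coprime integers $p$ and $q\geq1$ with
\begin{equation}\label{eq:strip}
\big|qT_2-p(T_1+T_2)\big|<\frac{|\Delta|}{K(T_1+T_2)}
\end{equation}
there is a simple closed orbit $\gamma\subset S^3\setminus L$ with $\lk(\gamma,L)=q$ and $\lk(\gamma,\gamma_2)=p$. In particular, some closed orbit $\gamma\subset S^3\setminus L$ satisfies
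\begin{equation}\label{eq:bound}
\lk(\gamma,L)\le\max\Big\{1,\ \frac{K\,(T_1+T_2)^2}{|\Delta|}\Big\}.
\end{equation}
\end{thm}

The constant in \eqref{eq:bound} cannot be improved, for any $K$ and for either sign of $\Delta$.

\begin{thm}\label{thm:sharp}
Let $j,k$ be coprime positive integers, $n=j+k$, let $K\ge1$ be an integer and $\delta>0$. In each of the following two cases there is a contact form on $S^3$ with a nondegenerate spanning Hopf link $L$ of periods $T_1=j$, $T_2=k$, all of whose other closed orbits satisfy $\lk(\gamma,L)\ge n$:
\begin{itemize}
\item[(i)] one can take $m_+=1+K$ in \eqref{eq:m}, and $\Delta>Kn-\delta$;
\item[(ii)] provided $Kn\le jk$, one can take $m_-=1-K$ in \eqref{eq:m}, and $\Delta<-Kn+\delta$.
\end{itemize}
\end{thm}

In these examples the right-hand side of \eqref{eq:bound} tends to $n$ as $\delta\to0$.

We say that $\lambda$ has \emph{positive rotation} if $\rho(\mu)>0$ for every invariant probability measure. This is condition (1) of Hryniewicz and Salom\~ao \cite{HS26}, and it allows $m_-=0$. Strictly convex energy surfaces are dynamically convex and have positive rotation \cite{HWZ98}, \cite[Section 8]{HS26}. According to \cite{HS26}, so do the lifts to $S^3$ of the regularized bounded components of the planar circular restricted three-body problem below the first critical value. For all these flows the bound is universal.

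\begin{cor}\label{cor:convex}
Let $\lambda$ be dynamically convex with positive rotation, for example the contact form of a strictly convex energy surface. If a nondegenerate Hopf link $L$ satisfies $\vol<T_1T_2$, then there is a closed orbit $\gamma\subset S^3\setminus L$ with
$$\lk(\gamma,L)\le\frac{(T_1+T_2)^2}{T_1T_2-\vol}.$$
\end{cor}

\begin{rem}\label{rem:period}
For dynamically convex forms the linking bound yields a period bound. Indeed, every closed orbit $\gamma\subset S^3\setminus L$ then has period at most $m_+\max\{T_1,T_2\}\,\lk(\gamma,L)$, see Section \ref{sec:cors}.
\end{rem}

Our estimate also bears on the systolic ratio $T_{\min}^2/\vol$, where $T_{\min}$ is the least period of a closed orbit. This ratio is unbounded on tight contact forms on $S^3$ \cite{ABHS18a}. In \cite{ABHS18b} it was shown to come arbitrarily close to $2$ on dynamically convex forms, and it is not known whether it is bounded on this class.

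\begin{cor}\label{cor:sys}
Let $\lambda$ be dynamically convex with positive rotation, and let $L=\gamma_1\cup\gamma_2$ be a nondegenerate Hopf link with $T_1\le T_2$. If $\gamma_2$ is the only closed orbit having linking number $1$ with $\gamma_1$, then $T_1^2\le4\,\vol$. In particular the systolic ratio is at most $4$.
\end{cor}

\begin{rem}
The hypothesis says that the return map of a disk-like global surface of section bounded by $\gamma_1$ has a single interior fixed point. Nothing is assumed about points of higher period or about the entropy. We have not been able to remove this hypothesis, so Corollary \ref{cor:sys} is only a partial answer to the boundedness question.
\end{rem}

The idea of the proof is as follows. If a pair of linking numbers is missing, then $M$ is fibered by transverse annuli whose area is the left-hand side of \eqref{eq:strip}. The rotation bound gives a second contact structure, tangent to $R$. Sliding a trajectory along its characteristic foliations on the annuli (see \cite{Gir91} for this notion) changes the action monotonically and carries the trajectory onto $L$. This fails only at separatrices, and each of them costs at most the area of one annulus. The argument uses no holomorphic curves. Its ancestors are the generating function estimate for monotone maps in \cite{ABHS18a} and the comparison of linking with linearized rotation by B\'eguin and Boubaker \cite{BB13} and Florio \cite{Flo19}. A ratio similar to $\rho/y$ was used by Florio and Hryniewicz \cite{FH} to prove right-handedness.

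Section \ref{sec:prelim} introduces the blown-up flow and shows that rational points of its rotation interval come from closed orbits. Section \ref{sec:vol} contains the estimate of the contact volume. In Section \ref{sec:proofs} we prove Theorems \ref{thm:main} and \ref{thm:sharp} and the two corollaries. Two standard tools are recalled in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The blown-up flow}\label{sec:blow}

Let $L$ be a Hopf link. Near $\gamma_i$ choose tubular coordinates $(\tau,z)\in\R/T_i\Z\times\mathbb C$ such that, along $\gamma_i=\{z=0\}$, we have $R=\partial_\tau$, $\xi=\{0\}\times\mathbb C$, and $d\lambda|_\xi$ is the standard area form. Write $z=re^{i\varphi}$. The blow-up $M$ is obtained by using $(\tau,r,\varphi)$, $r\ge0$, as coordinates. Its interior is $S^3\setminus L$, and its boundary consists of two tori $\Sigma_1,\Sigma_2$. We extend $r$ to a smooth function on $M$ that is positive in the interior.

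A point $x\in\Sigma_i$ is a ray $\nu(x)\subset\xi$ over a point of $\gamma_i$. The field $R$ lifts to a smooth nowhere vanishing field on $M$ tangent to $\partial M$, where it generates the linearized flow on rays. We keep the letters $R$, $\lambda$, $\xi$ for the lifted field, form and bundle. The restriction of $\lambda$ to $\Sigma_i$ is $d\tau$.

Let $y_i\in H^1(M;\Z)$ be the linking number with $\gamma_i$, and $y=y_1+y_2$. The classes $y_1,y_2$ form a basis. For a class $a$ represented by a closed form $\sigma$ and for $\mu\in\cP$, put $a(\mu)=\int\sigma(R)\,d\mu$. For the measure $\mu_0=\lambda\wedge d\lambda/\vol$ we have $a(\mu_0)=\int_M\sigma\wedge d\lambda/\vol$. Stokes' theorem on a Seifert surface of $\gamma_i$ then gives
\begin{equation}\label{eq:mu0}
y_i(\mu_0)=T_i/\vol .
\end{equation}

Let $P\to M$ be the circle bundle of rays in $\xi$, with the linearized flow $\Phi^t$. Let $\theta:P\to\R/\Z$ be the angle in a symplectic frame of $\xi$ defined on all of $S^3$. We denote derivatives along $\Phi^t$ by a dot and set
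$$\rho(\mu)=\int_P\dot\theta\,d\tilde\mu ,$$
where $\tilde\mu$ is any $\Phi^t$-invariant lift of $\mu$. The increments of $\theta$ along two rays over the same trajectory differ by less than $1$, so the lift does not matter.

Since $\gamma_i$ has self-linking number $-1$, the map $\theta\circ\nu:\Sigma_i\to\R/\Z$ has degree one on a Seifert longitude. It also has degree one on a meridian. Therefore
\begin{equation}\label{eq:bdry}
[\theta\circ\nu]=y|_{\Sigma_i}.
\end{equation}
In particular $\rho(\mu)=y(\mu)$ for measures on $\partial M$, so \eqref{eq:m} forces $m_-\le0$ and $m_+\ge2$.

\subsection{The rotation interval}

For a spanning Hopf link, the \emph{rotation interval} is the compact interval
$$J=\{\,y_2(\mu)/y(\mu):\ \mu\in\cP\,\}.$$
We use the following theorem of Franks.

\begin{thm}[\cite{Fra88}, Corollary 2.4]\label{thm:franks}
Let $F$ be a chain transitive homeomorphism of the closed annulus, isotopic to the identity, with a fixed lift. If two points have rotation numbers $\rho_1\le p/q\le\rho_2$, then $F$ has a periodic point of rotation number $p/q$.
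\end{thm}

\begin{lem}\label{lem:real}
Let $L$ be a nondegenerate spanning Hopf link. If $p/q\in J$, with $p$ and $q\ge1$ coprime, then there is a simple closed orbit $\gamma\subset S^3\setminus L$ with $\lk(\gamma,L)=q$ and $\lk(\gamma,\gamma_2)=p$.
\end{lem}

\begin{proof}
By Appendix \ref{sec:app}, the class $y$ is represented by a fibration $M\to\R/\Z$ whose fibers are annuli transverse to $R$. The return map $F$ of a fiber is isotopic to the identity. It preserves the finite measure $d\lambda$, which has full support, so it is chain transitive. Choose the lift $\tilde F$ to the strip whose displacement measures $y_2$. Then $J$ is the set of rotation numbers of $F$-invariant measures. Its endpoints are attained by ergodic measures, hence by points. By Theorem \ref{thm:franks}, the map $G=\tilde F^q\circ S^{-p}$ has a periodic point, where $S$ is the deck translation. It suffices to find a fixed point of $G$ in the open strip.

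If the periodic point lies in the open strip, this follows from Brouwer's theorem on plane homeomorphisms. Otherwise $G$ has a fixed point on the boundary. If there is one over $\Sigma_i$, then $\gamma_i$ has rational rotation number, so it is hyperbolic by nondegeneracy. The fixed points over $\Sigma_i$ then come from its eigendirections. Their multipliers are $\Lambda$ normal to the boundary and $\Lambda^{-2}$ along it, for some positive $\Lambda\ne1$. Double the annulus to a torus. The displacement $G-\mathrm{id}$ becomes a continuous vector field on this torus. It has zeros on the two seams, all of index $-1$. As the Euler characteristic is $0$, it has a zero off the seams.
\end{proof}

\section{Estimates of the contact volume}\label{sec:vol}

In this section we show that each fraction outside $J$ constrains the volume. Nondegeneracy is not needed here.

\begin{prop}\label{prop:key}
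Let $L$ be a spanning Hopf link satisfying \eqref{eq:m}. Let $p/q\notin J$, with $p$ and $q\ge1$ coprime, and put $s=|qT_2-p(T_1+T_2)|$. Let $(m,\eps)$ be either $(m_-,+1)$ or $(m_+,-1)$, and put $K=\eps(1-m)\geq1$. Then there is an ordering $(i,i')$ of $\{1,2\}$ such that
\begin{equation}\label{eq:lin}
\eps\big(1-T_i\,y_{i'}(\mu)\big)\ge-Ks\,y(\mu)
\end{equation}
for every $\mu\in\cP$ with $\mu(\partial M)=0$. Consequently
\begin{equation}\label{eq:vol}
-(1-m_-)\,s\,(T_1+T_2)\ \le\ \vol-T_1T_2\ \le\ (m_+-1)\,s\,(T_1+T_2).
\end{equation}
\end{prop}

By \eqref{eq:mu0}, the estimate \eqref{eq:vol} is the case $\mu=\mu_0$ of \eqref{eq:lin}. For the rest of the section we fix the data of the proposition and write $\omega=\eps\,d\lambda$. Since $p/q\notin J$, one of the two classes $\pm(qy_2-py)$ is positive on $\cP$. We call it $a$. It is primitive and is not a multiple of $y$, and $a(\mu_0)=s/\vol$.

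\subsection{A twisting section and an adapted fibration}

\begin{lem}\label{lem:e}
There is a smooth map $\theta_1:P\to\R/\Z$, homotopic to $\theta-m\Theta$ for a map $\Theta:M\to\R/\Z$ representing $y$, with the following properties. It is an orientation preserving diffeomorphism on each fiber, $\theta_1(-v)=\theta_1(v)+1/2$, and $\eps\dot\theta_1>0$.
\end{lem}

\begin{proof}
Put $\theta_0=\theta-m\Theta$. By \eqref{eq:m}, the function $\eps\dot\theta_0$ has positive integral for every $\Phi^t$-invariant probability measure. By Appendix \ref{sec:app}, its averages over $[0,t_0]$ are everywhere positive for some $t_0$. Define
$$\theta_1=\theta_0+\frac1{t_0}\int_0^{t_0}(\theta_0\circ\Phi^t-\theta_0)\,dt,$$
where the increments are lifted to $\R$. Then $\dot\theta_1$ is the time average of $\dot\theta_0$. The fiber derivative of $\theta_1$ is an average of positive functions, and $\Phi^t$ commutes with $v\mapsto-v$. This gives all the assertions.
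\end{proof}

Let $e$ be a smooth section of $\xi$ over $M$ that spans the ray $\{\theta_1=0\}$. The linearized flow carries $e$ to $e+t[e,R]+O(t^2)$, so $\eps\dot\theta_1>0$ implies
\begin{equation}\label{eq:twist}
\omega(e,[e,R])>0\qquad\text{on }\mathrm{int}\,M .
\end{equation}
On $\partial M$ define $\vartheta=\eps\,\theta_1\circ\nu$. The rays $\nu$ are carried to each other by the linearized flow. Together with \eqref{eq:bdry} this gives
\begin{equation}\label{eq:vartheta}
d\vartheta(R)>0,\qquad[\vartheta]=Ky\qquad\text{on each }\Sigma_i .
\end{equation}

\begin{lem}\label{lem:sigma}
The class $a$ contains a closed form $\sigma$ such that $\sigma(R)>0$ on $M$ and $\sigma\wedge d\vartheta$ vanishes nowhere on $\partial M$.
\end{lem}

\begin{proof}
By \eqref{eq:vartheta}, $\vartheta$ is a submersion, so it is linear in suitable coordinates on $\Sigma_i$. Choose a closed form $\sigma_0$ in the class $a$ whose restrictions to the two tori are linear in these coordinates. As $a$ is not a multiple of $y$, the form $\sigma_0\wedge d\vartheta$ has no zeros on $\partial M$.

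Let $R'$ be a positive multiple of $R$ with $d\vartheta(R')=1$ on $\partial M$, and let $\psi^t$ be its flow. The function $\sigma_0(R')$ has positive integral for each $\psi^t$-invariant probability measure. Hence $\sigma=t_1^{-1}\int_0^{t_1}(\psi^t)^*\sigma_0\,dt$ is positive on $R'$ for large $t_1$. On $\partial M$ the flow $\psi^t$ preserves $d\vartheta$. So $\sigma\wedge d\vartheta$ is the average of the area forms $(\psi^t)^*(\sigma_0\wedge d\vartheta)$, which all define the same orientation.
\end{proof}

The form $\sigma$ defines a fibration $M\to\R/\Z$, and we call its fibers \emph{pages}. They are annuli with one boundary circle on each $\Sigma_i$. On the interior of a page, $\omega$ is an area form of total area
\begin{equation}\label{eq:area}
\int_M\sigma\wedge d\lambda=s .
\end{equation}

\subsection{The phase portrait on a page}

Put $X=R/\sigma(R)$ and
$$V=re-\sigma(re)X .$$
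This vector field is tangent to the pages and has no zeros in $\mathrm{int}\,M$. Near $\partial M$ we can write $e=e_0\partial_\tau+e_1\partial_r+e_2\,r^{-1}\partial_\varphi$ with $e_0,e_1,e_2$ smooth on $M$. Thus $V$ is smooth on $M$ and tangent to $\partial M$, where
$$V=e_2Y,\qquad Y:=\partial_\varphi-\sigma(\partial_\varphi)X .$$
The field $Y$ spans the boundary circles of the pages, and $d\vartheta(Y)\neq0$ by Lemma \ref{lem:sigma}. We denote the flow of $V$ by $\Psi^u$. It preserves every page.

\begin{lem}\label{lem:zeros}
The zeros of $V$ are the points of $\partial M$ with $\vartheta\in\{0,1/2\}$. As zeros of $V$ on a page they are hyperbolic, and the eigenvalue normal to the boundary is $e_1$. On one boundary torus $\Sigma_{\rm s}$ we have $\eps\,d\vartheta(Y)>0$ and all zeros are saddles. On the other torus $\Sigma_{\rm n}$ all zeros are sinks or sources.
\end{lem}

\begin{proof}
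On $\partial M$ we have $e_2=0$ exactly when $e$ spans $\nu$ or $-\nu$. In the first case $\vartheta=0$ and $e_1>0$. In the second case $\vartheta=1/2$ and $e_1<0$. At such a point $\sigma(re)=0$. Since
$$dr(V)=r\big(e_1-\sigma(re)\,dr(X)/r\big)$$
and $dr(X)/r$ is smooth, the normal eigenvalue is $e_1$.

If $\nu$ turns counterclockwise through the line spanned by $e$, then $e_2/e_1$ decreases through $0$ and $\theta_1\circ\nu$ increases. So at a zero we have $de_2=-c\,\eps\,e_1\,d\vartheta$ along $\partial M$, with $c>0$. The tangential eigenvalue is therefore
$$de_2(Y)=-c\,e_1\,\eps\,d\vartheta(Y).$$
Hence the zero is a saddle if $\eps\,d\vartheta(Y)>0$, and a sink or source otherwise. This sign is constant on each torus. Both boundary circles of a page contain zeros, because $\vartheta$ restricts to a covering map on each of them. By the index formula of Appendix \ref{sec:app}, the two circles cannot carry zeros of the same type.
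\end{proof}

\begin{lem}\label{lem:portrait}
Every orbit of $V$ in $\mathrm{int}\,M$ converges to a zero in each time direction, and none of them joins two saddles.
\end{lem}

\begin{proof}
We work in one page and use the index formula again. A closed orbit would bound a disk without zeros, or an annulus whose other boundary circle lies in $\Sigma_{\rm s}$ and whose zeros are all saddles. Both are impossible. An interior orbit joining two saddles would cut off an invariant disk disjoint from $\Sigma_{\rm n}$. In the double of this disk, the two corners have index $0$ and all other zeros have index $-1$. This is impossible too.

By the Poincar\'e--Bendixson theorem, a limit set that is not a single zero consists of saddles and orbits joining them. It contains an incoming and an outgoing separatrix of each of its saddles. At a boundary saddle one of these two lies in the interior, and we have just excluded this.
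\end{proof}

Let $Z=\Sigma_{\rm s}\cap\{\vartheta=1/2\}$ be the set of saddles that attract in the normal direction. Let $W$ be the set of interior points whose forward $V$-orbit converges to a point of $Z$. By Lemma \ref{lem:portrait}, the set $U=\mathrm{int}\,M\setminus W$ consists of the interior points attracted by a sink.

The local stable manifolds of the points of $Z$ form a smooth surface $W_{\rm loc}$, which is transverse to the pages and meets $\partial M$ transversely along $Z$. Every orbit in $W$ comes from a source. Since basins of sources are open, the backward convergence to $\Sigma_{\rm n}$ is uniform on a compact fundamental domain of $W_{\rm loc}\setminus Z$. Thus $W$ is a properly embedded surface in $\mathrm{int}\,M$, transverse to the pages, and it agrees with $W_{\rm loc}\setminus Z$ near $\Sigma_{\rm s}$.

\subsection{Monotonicity and transversality}

Let $\alpha=\omega(V,\cdot)$. In $\mathrm{int}\,M$ its kernel is spanned by $V$ and $R$.

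\begin{lem}\label{lem:mono}
Let $w$ be a tangent vector at an interior point with $\sigma(w)=1$. Then the function $g(u)=\alpha(d\Psi^uw)$ has negative derivative at each of its zeros. In particular $\alpha(d\Psi^uR)<0$ for all $u>0$.
\end{lem}

\begin{proof}
The flow $\Psi^u$ preserves $\sigma$. So at a zero of $g$ we have $d\Psi^uw=X+bV$ for some $b\in\R$. Since $\alpha(V)=\alpha(X)=0$ identically,
$$g'(u)=(\mathcal L_V\alpha)(X+bV)=-\omega(V,[V,X])=-\frac{r^2}{\sigma(R)}\,\omega(e,[e,R]).$$
This is negative by \eqref{eq:twist}. For the last assertion take $w=X$, so that $g(0)=0$.
\end{proof}

\begin{lem}\label{lem:trans}
The field $R$ is transverse to $W$. If $W$ is co-oriented by $R$, then every loop $c$ in $\mathrm{int}\,M$ has intersection number $Ky(c)$ with $W$.
\end{lem}

\begin{proof}
Let $w$ be tangent to $W$ with $\sigma(w)=1$. It is unique up to multiples of $V$, so $\alpha(w)$ depends only on the base point. We claim that $\alpha(w)>0$.

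Choose $w$ smoothly on $W_{\rm loc}$, tangent to $Z$ along $Z$. There $w=X+c_0Y$ with $c_0=-d\vartheta(X)/d\vartheta(Y)$. By \eqref{eq:vartheta} and Lemma \ref{lem:zeros} we have $\eps c_0<0$. In the frame $R,\partial_\varphi,\partial_r$ of $TM$, we can write on $W_{\rm loc}$
$$w=bR+(c_0+O(r))\,\partial_\varphi+O(r)\,\partial_r .$$
Moreover $d\lambda(e,\partial_\varphi)=re_1+O(r^2)$ and $d\lambda(e,\partial_r)=-e_2+O(r)$, and $e_2=O(r)$ on $W_{\rm loc}$. Hence
$$\alpha(w)=\eps\,r\,d\lambda(e,w)=\eps\,c_0\,e_1\,r^2+O(r^3).$$
Since $e_1<0$ on $Z$, the claim holds near $Z$.

At an arbitrary point of $W$, the function $g$ of Lemma \ref{lem:mono} is therefore positive for large $u$. It would stay negative after any zero, so $g(0)>0$. This proves the claim. As $\alpha(X)=0$, the field $R$ is nowhere tangent to $W$.

Intersection with $W$ defines a class in $H^1(M;\Z)$, which can be computed on a torus $\{r=\mathrm{const}\}$ close to $\Sigma_{\rm s}$. There $W$ is a small perturbation of the level set $\{\vartheta=1/2\}$, and $R$ crosses it in the direction of increasing $\vartheta$. So the class is $[\vartheta]=Ky$.
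\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Let $i$ be the index with $\Sigma_{\rm n}=\Sigma_i$. The restriction $d\tau$ of $\lambda$ to this torus represents $T_iy_{i'}$. Choose a closed form $\beta$ on $M$ in the class $T_iy_{i'}$ with the same restriction, and put
$$\eta=\eps(\lambda-\beta).$$
Then $d\eta=\omega$, and $\eta$ restricts to zero on $\Sigma_{\rm n}$. For $x\in U$ let
$$f(x)=\int_0^\infty\eta(V)(\Psi^ux)\,du$$
be the integral of $\eta$ along the $V$-orbit from $x$ to its sink. The convergence is exponential and locally uniform, so $f$ is continuous on $U$.

\medskip
\noindent\emph{Step 1. If $c\subset U$ is a Reeb segment from $x$ to $x'$, then}
\begin{equation}\label{eq:step1}
\int_c\eta\ \ge\ f(x)-f(x').
\end{equation}
By Cartan's formula and Lemma \ref{lem:mono},
$$\frac d{du}\int_{\Psi^uc}\eta=\int_{\Psi^uc}\alpha+\eta(V)(\Psi^ux')-\eta(V)(\Psi^ux)\le\eta(V)(\Psi^ux')-\eta(V)(\Psi^ux).$$
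Near the curves of sinks take coordinates $(t,\zeta)$, where $t$ labels the page and the sink is $\zeta=0$. The flow fixes $t$, and its $\zeta$-component decays exponentially together with its first derivatives in the initial point. Hence $\Psi^uc$ converges in $C^1$ to a path in $\Sigma_{\rm n}$, and $\int_{\Psi^uc}\eta\to0$. Integration over $u\in[0,\infty)$ gives \eqref{eq:step1}.

\medskip
\noindent\emph{Step 2. At each $z\in W$, the function $f$ has limits $f^\pm(z)$ from the two sides of $W$, and}
\begin{equation}\label{eq:step2}
|f^+(z)-f^-(z)|\le s .
\end{equation}
Let $z_0\in Z$ be the saddle that attracts $z$, and let $z_\pm$ be the two neighbouring zeros on the same boundary circle. They have $\vartheta=0$, so they repel in the normal direction. By Lemma \ref{lem:portrait}, their interior separatrices $\ell_\pm$ end at sinks.

Let $x\to z$ from one side of $W$. Then the forward orbit of $x$ converges to a broken orbit, which runs from $z$ to $z_0$, along the boundary to $z_+$ or $z_-$, and then along $\ell_+$ or $\ell_-$. An orbit segment inside the $\delta$-neighbourhood of a hyperbolic zero has length $O(\delta)$, uniformly over nearby pages. Therefore $f(x)$ tends to the integral of $\eta$ over the broken orbit.

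It follows that, up to sign, $f^+(z)-f^-(z)$ is the integral of $\eta$ along the path formed by $\ell_-$ reversed, the boundary arc from $z_-$ through $z_0$ to $z_+$, and $\ell_+$. Cut the page along $\ell_+\cup\ell_-$ and let $D$ be the piece adjacent to $z_0$. If $z_+=z_-$, then $D$ is the whole slit page. The boundary of $D$ consists of this path and an arc in $\Sigma_{\rm n}$, on which $\eta$ vanishes. By Stokes' theorem and \eqref{eq:area}, $|f^+(z)-f^-(z)|=|\int_D\omega|\le s$.

\medskip
\noindent\emph{Step 3. Summation.}
Let $c$ be a Reeb segment from $x\in U$ to $x'\in U$. By Lemma \ref{lem:trans} it meets $W$ a finite number $N(c)$ of times, always positively. Applying \eqref{eq:step1} between the crossings and \eqref{eq:step2} at the crossings, we get
\begin{equation}\label{eq:step3}
\int_c\eta\ \ge\ f(x)-f(x')-sN(c).
\end{equation}

Now let $\mu\in\cP$ with $\mu(\partial M)=0$. Transversality gives $\mu(W)=0$, so $\mu$-almost every $x$ is a recurrent point of $U$. For such a point take Reeb segments $c_n$ starting at $x$, of durations $t_n\to\infty$, whose endpoints converge to $x$. Close them up by short arcs in a ball contained in $U$. By Lemma \ref{lem:trans}, $N(c_n)=K\int_{c_n}d\Theta+o(1)$. Then \eqref{eq:step3} gives
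$$\liminf_{n\to\infty}\frac1{t_n}\int_{c_n}(\eta+Ks\,d\Theta)\ge0 .$$
By Birkhoff's ergodic theorem, $\int(\eta+Ks\,d\Theta)(R)\,d\mu\ge0$. Since $\lambda(R)=1$, $[\beta]=T_iy_{i'}$ and $[d\Theta]=y$, this is \eqref{eq:lin}. \qed

\section{Closed orbits and sharpness}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Let $p,q$ satisfy \eqref{eq:strip}. If $p/q\notin J$, then \eqref{eq:vol} gives $|\Delta|\le Ks(T_1+T_2)$, which contradicts \eqref{eq:strip}. So $p/q\in J$, and Lemma \ref{lem:real} provides the orbit.

Let $n\geq1$ be the integer part of the right-hand side of \eqref{eq:bound}. By Dirichlet's approximation theorem there are coprime $p,q$ with $1\le q\le n$ and
$$\Big|q\,\frac{T_2}{T_1+T_2}-p\Big|\le\frac1{n+1}<\frac{|\Delta|}{K(T_1+T_2)^2}.$$
This pair satisfies \eqref{eq:strip}, and \eqref{eq:bound} follows. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

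We insert a twisting plug into a periodic flow, as in \cite{ABHS18a,ABHS18b}. Start with the standard contact form on the ellipsoid $\pi|z_1|^2/j+\pi|z_2|^2/k=1$, which has volume $jk$. The orbits $\gamma_1=\{z_2=0\}$ and $\gamma_2=\{z_1=0\}$ have periods $j$ and $k$. Every other orbit has period $jk$, links $\gamma_1$ exactly $j$ times and $\gamma_2$ exactly $k$ times, and its linearized flow makes $n$ turns in a global frame. The space of these orbits is an open annulus of area $1$.

Take a closed disk of area $A<1$ in this annulus. Over it the contact form is $jk\,dt+I\,d\phi$, where $t,\phi\in\R/\Z$ and $(I,\phi)$, $0\le I\le A$, are symplectic polar coordinates. Fix $c\in(-Kn,0)$ in case (i) and $c\in(0,Kn)$ in case (ii). Choose a smooth function $H$ on $[0,A]$ such that $H=jk$ near $A$, the derivative $H'$ lies between $0$ and $c$, and $H'=c$ outside a short interval ending at $A$. Replace the form on this solid torus by
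$$\lambda_H=H(I)\,dt+I\,d\phi .$$
Then
$$\lambda_H\wedge d\lambda_H=(H-IH')\,dt\wedge dI\wedge d\phi,\qquad H-IH'\ge jk-\max\{c,0\}>0 .$$
So $\lambda_H$ is a contact form. The same inequality holds along the linear interpolation between $jk$ and $H$, so the global frame can be carried along.

The new Reeb field is a positive multiple of $\partial_t-H'(I)\partial_\phi$. While $t$ increases by one, a trajectory links $L$ on average $n$ times and $\gamma_2$ on average $k$ times, and the linearized flow makes on average $n-H'(I)$ turns. Thus $L$ is spanning and $J=\{k/n\}$. For all invariant measures, $\rho/y$ lies between $1$ and $1-c/n$. This allows $m_+=1+K$ in case (i) and $m_-=1-K$ in case (ii). Finally
$$\Delta=\int_0^A(H-IH'-jk)\,dI=-2\int_0^AIH'\,dI,$$
which is as close to $-cA^2$ as we wish. Taking $A$ close to $1$ and $|c|$ close to $Kn$ gives the stated inequalities for $\Delta$.

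It remains to make $L$ nondegenerate. Perturb the moment image of the ellipsoid slightly near its two endpoints, keeping the endpoints fixed, so that the slopes there become irrational. This does not affect the plug or the periods $T_1,T_2$. All the strict inequalities persist, and $J$ stays so close to $k/n$ that it contains no fraction with denominator less than $n$. Each closed orbit $\gamma\subset S^3\setminus L$ has $\lk(\gamma,\gamma_2)/\lk(\gamma,L)\in J$, and hence $\lk(\gamma,L)\ge n$. \qed

\subsection{Proofs of Corollaries \ref{cor:convex} and \ref{cor:sys}}\label{sec:cors}

By \cite[Theorem 1.3]{HS26}, every nonempty finite link of closed orbits of a dynamically convex form binds an open book whose pages are $\partial$-strong positive global surfaces of section. Such a page lifts to a global cross-section of the blown-up flow. Applied to $L$, $\gamma_1$ and $\gamma_2$, this shows that $y$, $y_1$ and $y_2$ are positive on $\cP$.

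\begin{proof}[Proof of Corollary \ref{cor:convex}]
The link is spanning, and positive rotation allows $m_-=0$. So Theorem \ref{thm:main} applies with $K=1$. The second term in \eqref{eq:bound} exceeds $4$, because $|\Delta|<T_1T_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sys}]
Rescale so that $T_1=1$ and $T_2=b\ge1$. Let $p\ge1$ be an integer nearest to $b$, and let $q=p+1$. Then $s=|qT_2-p(T_1+T_2)|=|b-p|\le1/2$, and
$$b-s(1+b)\ge\begin{cases}1+b-b^2\ge1/4,&1\le b\le3/2,\\ (b-1)/2\ge1/4,&b\ge3/2.\end{cases}$$
Suppose that $\vol<1/4$. Then $\Delta<0$ and $|\Delta|>s(1+b)$, so \eqref{eq:strip} holds with $K=1$. We obtain a closed orbit $\gamma\ne\gamma_2$ with $\lk(\gamma,\gamma_1)=q-p=1$, contrary to the hypothesis.
\end{proof}

To justify Remark \ref{rem:period}, note that $0\notin J$, since $y_2$ is positive on $\cP$. Apply \eqref{eq:lin} with $p/q=0/1$ and $\eps=-1$ to the measure carried by a closed orbit $\gamma$ of period $T$. Here $s=T_2$, so
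$$T\le T_i\,\lk(\gamma,\gamma_{i'})+(m_+-1)\,T_2\,\lk(\gamma,L)\le m_+\max\{T_1,T_2\}\,\lk(\gamma,L).$$

\appendix
\section{Averaging and the index formula}\label{sec:app}

\noindent\emph{Averaging.} Let $\psi^t$ be a continuous flow on a compact metric space, and let $g$ be a continuous function with positive integral for every invariant probability measure. Then $t^{-1}\int_0^tg\circ\psi^u\,du>0$ everywhere for all large $t$. Otherwise a weak limit of empirical measures would be an invariant measure with nonpositive integral.

Now let $\sigma_0$ be a closed one-form on $M$ whose class is positive on $\cP$. By the above, the average of its pullbacks under the flow over a long time interval is a cohomologous form that is positive on $R$. If the class is integral and primitive, this form defines a fibration over the circle with connected fibers transverse to the flow. As $M\cong\mathbb T^2\times[0,1]$, the fibers are annuli. This criterion for cross-sections is due to Schwartzman \cite{Sch57}, see also Fried \cite{Fri82}.

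\medskip
\noindent\emph{The index formula.} Let $D$ be a compact surface, possibly with corners, that is invariant under a flow with finitely many zeros. The flow extends to the double of $D$, and the indices of its zeros there add up to $2\chi(D)$. A sink or source has index $1$. By Bendixson's formula, a zero with $h$ hyperbolic sectors and no other sectors has index $1-h/2$. Thus a saddle on the smooth part of $\partial D$ has index $-1$ in the double, and a corner formed by a single hyperbolic sector has index $0$.

\end{document}
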